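\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\Ric{\operatorname{Ric}}
\def\tr{\operatorname{tr}}
\def\rk{\operatorname{rk}}
\def\cA{\mathcal{A}}
\def\cG{\mathcal{G}}
\def\cQ{\mathcal{Q}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fc{\mathfrak{c}}
\def\fm{\mathfrak{m}}
\numberwithin{equation}{section}

\begin{document}
\title[Rational connectedness and the positivity of $\Ric_k$]{An elementary proof of the rational connectedness of K\"ahler manifolds with $\Ric_k>0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ni's theorem that a compact K\"ahler manifold with $\Ric_k>0$ for some $k$ is projective and rationally connected. First, one Gaussian average shows that the tangent bundle has positive mean curvature. This replaces both the comass and the second variation of the original argument, and applies equally to $\Ric^\perp>0$. Secondly, we obtain rational connectedness by computing the degree of the algebra of jet differentials in two ways. The proof uses no bend-and-break, no uniruledness criterion, no singular metrics, and not the theorem of Graber-Harris-Starr.
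\end{abstract}

\maketitle

\section{Introduction}

Positive curvature tends to make a compact K\"ahler manifold algebraic and to fill it with rational curves. If the Ricci curvature is positive, the manifold is {\it projective} by Kodaira's embedding theorem, and {\it rationally connected} by the work of Campana \cite{Cam} and Koll\'ar-Miyaoka-Mori \cite{KMM}. Positive holomorphic sectional curvature has the same consequences, by Heier-Wong \cite{HW} and Yang \cite{Yang}. These are the cases $k=n$ and $k=1$ of the following result (Theorem 1.1 of \cite{Ni}), for which we give a simpler proof.

\begin{theorem}[Ni]\label{thm:main}
If a compact K\"ahler manifold $(N^n,h)$ has $\Ric_k>0$ for some $k\in\{1,\dots,n\}$, then it is projective and rationally connected. In particular it is simply-connected.
\end{theorem}

Here $\Ric_k$ is the Ricci curvature of the restriction of the curvature tensor to a $k$-dimensional subspace of the holomorphic tangent space. The same proof covers the {\it orthogonal Ricci curvature} $\Ric^\perp$. In the next statement the simple connectedness is Theorem 1.2 of \cite{Ni}, and the rational connectedness is due to S. Zhang and X. Zhang \cite{ZZ}.

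\begin{theorem}[Ni, Zhang-Zhang]\label{thm:perp}
The conclusions of Theorem \ref{thm:main} also hold if $\Ric^\perp>0$.
\end{theorem}

The proof of Theorem \ref{thm:main} in \cite{Ni} has three parts. A viscosity argument for Whitney's comass gives the projectivity. A second variation on the Grassmannian, from \cite{NZ}, gives the vanishing of twisted holomorphic tensors. The criterion of Campana-Demailly-Peternell \cite{CDP} then gives the rational connectedness. Extensions were obtained by P. Li \cite{Li} and Tang \cite{Tang}. The most direct earlier proof we know is that of \cite{ZZ}, which applies the maximum principle to a singular metric on the canonical bundle of the base of the maximal rationally connected fibration.

In both \cite{Ni} and \cite{ZZ} the rational curves come from two deep theorems. One is the theorem of Graber-Harris-Starr \cite{GHS}. The other is the uniruledness of manifolds whose canonical bundle is not pseudoeffective \cite{BDPP, Ou}, which in \cite{BDPP} rests on a duality of cones and on bend-and-break in positive characteristic \cite{MM}. A recent analytic proof of the latter is in \cite{LSWZ}, and an analytic treatment of the Fano case is in \cite{DGX}.

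We simplify the differential geometry and the algebraic geometry separately. The former is reduced to one pointwise average (Lemma \ref{lm:gauss}) and the classical Bochner formula. A reader who grants the criterion of \cite{CDP}, as \cite{Ni} does, has a complete proof at the end of Section 3. In Section 4 we replace that criterion, and the deep theorems behind it, by about two pages of linear algebra and counting. Of the theory of rational curves we retain only the textbook facts in Theorem \ref{thm:mrc}, which the earlier proofs use as well.

Several ideas are borrowed. The reduction of $\Ric_k$ to a combination of the Ricci and holomorphic sectional curvatures is due to Chu-Lee-Tam \cite{CLT}. For $k=1$, Datar-Seshadri \cite{DS} combine convex duality with Royden's average \cite{Roy}. Section 3 follows this plan with a weighted average that works for all $k$. The work closest to Section 4 is that of Guo-Xie \cite{GX}. They construct a rational curve from a curve of negative canonical degree, using the harmonic sum that governs jet differentials (cf. \cite{GG, Dem}) and the fact that a polynomial curve of low degree with high contact to $N$ lies in $N$. We use both of these ideas. What we add is the filtration by determinants and the estimate of Lemma \ref{lm:degree}, which yield rational connectedness rather than a single rational curve, and need no initial curve.

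\section{Definitions and statements of results}

Manifolds are connected. Let $R$ be the curvature tensor of $(N^n,h)$, let $T'N$ be the holomorphic tangent bundle, and let $\Omega$ be its dual. Put $H(X)\doteqdot R(X,\overline X,X,\overline X)$ and, for $|X|=1$, $\Ric^\perp(X,\overline X)\doteqdot\Ric(X,\overline X)-H(X)$. The condition $\Ric_k>0$ says that
$$
\sum_{i=1}^k R(E_1,\overline E_1,E_i,\overline E_i)>0
$$
for all orthonormal $E_1,\dots,E_k\in T'_xN$ and all $x$. Our only curvature assumption is that, for some constants $\alpha,\beta\ge0$,
\begin{equation}\label{eq:mixed}
\alpha\Ric^\perp(X,\overline X)+\beta H(X)>0\qquad\text{for all unit vectors }X\in T'N.
\end{equation}
This includes $\Ric^\perp>0$ and $\Ric_1>0$. It also includes $\Ric_k>0$ for $k\ge2$. Indeed, complete $X=E_1$ to a unitary frame and average the defining inequality over all choices of $k-1$ vectors among $E_2,\dots,E_n$. The result is (\ref{eq:mixed}) with $\alpha=\frac{k-1}{n-1}$ and $\beta=1$.

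Let $g$ be a second Hermitian metric on $N$, not necessarily K\"ahler. The {\it mean curvature} of a Hermitian holomorphic vector bundle $G$ with Chern curvature $\Theta$ is the Hermitian endomorphism $K_G\doteqdot g^{i\bar j}\Theta_{i\bar j}$. We write $K$ for the mean curvature of $(T'N,h)$. The metric $g$ serves only to take traces.

\begin{theorem}\label{thm:mean}
If a K\"ahler manifold $(N,h)$ satisfies (\ref{eq:mixed}), then $K>0$ for some $g$.
\end{theorem}

\begin{theorem}\label{thm:rc}
A compact K\"ahler manifold with $K>0$ for some $g$ is projective and rationally connected.
\end{theorem}

As in \cite{Ni}, rationally connected means that any two points lie on a connected chain of rational curves. For projective manifolds one may equivalently ask for a single rational curve (\cite{Deb}, Chapter 4). Under $\Ric_k>0$, Theorem \ref{thm:mean} is implicit in Section 4 of \cite{Ni}. The statement of Theorem \ref{thm:rc} is known (cf. \cite{CDP, LZZ}); our contribution is its proof.

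We quote the following classical results.

\begin{theorem}[Kodaira; \cite{MK}, Chapter 3]\label{thm:kod}
A compact K\"ahler manifold with no nonzero holomorphic $2$-form is projective.
\end{theorem}

\begin{theorem}[Gauduchon \cite{Gau}]\label{thm:gau}
Let $(N,g)$ be a compact Hermitian manifold and $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$. There is a smooth positive volume form $d\mu$ of total mass one with $\int_N\Delta u\,d\mu=0$ for all smooth functions $u$.
\end{theorem}

\begin{theorem}[Campana, Koll\'ar-Miyaoka-Mori; \cite{Deb}, Chapters 4 and 5]\label{thm:mrc}
Let $N$ be a projective manifold.

(i) There is a proper surjective morphism from a dense Zariski open subset of $N$ to a variety, whose fibers are rationally connected, such that every rational curve through a very general point of $N$ lies in a fiber.

(ii) If $N$ is rationally connected, then it is simply-connected.
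\end{theorem}

Here {\it very general} means outside a countable union of proper subvarieties. Theorems \ref{thm:main} and \ref{thm:perp} follow at once from Theorems \ref{thm:mean}, \ref{thm:rc} and \ref{thm:mrc}(ii).

\section{A Gaussian average and the proof of Theorem \ref{thm:mean}}

\begin{lemma}\label{lm:gauss}
Assume (\ref{eq:mixed}). Let $\{E_i\}$ be a unitary frame of $T'_xN$, and let $b_j\ge0$ with $\sum_j b_j=1$. Then $\sum_j b_jR_{i\bar ij\bar j}>0$ for some $i$.
\end{lemma}

\begin{proof}
Let $\zeta_1,\dots,\zeta_n$ be independent standard complex Gaussian variables, so that $\mathbb{E}|\zeta_i|^{2m}=m!$. Put
$$
c_i=\frac{b_i}{1+2b_i},\qquad c=\sum_i c_i,\qquad X=\sum_i\sqrt{c_i}\,\zeta_iE_i,\qquad \psi=\sum_i b_i|\zeta_i|^2 .
$$
The components of $X$ satisfy
$$
\mathbb{E}\big[\psi|X_i|^2|X_j|^2\big]=(1+\delta_{ij})\,c_ic_j(1+b_i+b_j)=\tfrac12(1+\delta_{ij})(c_ib_j+b_ic_j).
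$$
The sum of these numbers over $i$ is $\frac12(cb_j+c_j+2b_jc_j)=\frac{1+c}{2}b_j$. Averaging over the arguments of the $\zeta_i$ turns $\Ric(X,\overline X)$ into $\sum_j\Ric_{j\bar j}|X_j|^2$. By the K\"ahler symmetries it turns $H(X)$ into $\sum_{i,j}(2-\delta_{ij})R_{i\bar ij\bar j}|X_i|^2|X_j|^2$. Hence
$$
\mathbb{E}\big[\psi|X|^2\Ric(X,\overline X)\big]=\frac{1+c}{2}\sum_{i,j}b_jR_{i\bar ij\bar j},\qquad
\mathbb{E}\big[\psi H(X)\big]=2\sum_{i,j}c_ib_jR_{i\bar ij\bar j}.
$$
By (\ref{eq:mixed}), $\psi\big(\alpha|X|^2\Ric(X,\overline X)+(\beta-\alpha)H(X)\big)>0$ almost surely. Taking the expectation gives
$$
\sum_i\Big(\frac\alpha2(1+c-4c_i)+2\beta c_i\Big)\sum_jb_jR_{i\bar ij\bar j}>0 .
$$
The coefficients in parentheses are nonnegative, because $c_i\le c$ and $3c_i\le1$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
Fix $x$. As $(g^{i\bar j})$ ranges over the positive definite matrices, the corresponding endomorphisms $K$ of $T'_xN$ form a convex cone. Suppose it misses the open cone of positive definite endomorphisms. Then some nonzero linear functional is nonpositive on the first cone and nonnegative on the second. Up to a positive factor it has the form $A\mapsto\sum_jb_j\langle AE_j,E_j\rangle$, with $\{E_j\}$ and $b_j$ as in Lemma \ref{lm:gauss}. Letting $g^{-1}$ tend to $E_i\otimes\overline E_i$ gives $\sum_jb_jR_{i\bar ij\bar j}\le0$ for every $i$, contrary to the lemma.

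So a suitable $g$ exists at $x$, and by continuity near $x$. Since $K$ is linear in $g^{-1}$, we can patch the local choices of $g^{-1}$ with a partition of unity.
\end{proof}

From now on $N$ is compact, $K\ge\varepsilon\operatorname{id}$ for a constant $\varepsilon>0$, and $d\mu$ is as in Theorem \ref{thm:gau}. For a holomorphic section $s\not\equiv0$ of a Hermitian bundle $G$ and a constant $\eta>0$, Bochner's formula $\Delta|s|^2=|\nabla s|^2-\langle K_Gs,s\rangle$ and the Cauchy-Schwarz inequality give
$\Delta\log(|s|^2+\eta)\ge-\langle K_Gs,s\rangle/(|s|^2+\eta)$. Integrating and letting $\eta\to0$ we get
\begin{equation}\label{eq:bochner}
\int_N\frac{\langle K_Gs,s\rangle}{|s|^2}\,d\mu\ge0 .
\end{equation}
The mean curvature of $\wedge^p\Omega$ is at most $-p\varepsilon$. Thus $h^{p,0}=0$ for all $p\ge1$, and {\it $N$ is projective} by Theorem \ref{thm:kod}.

\begin{remark}
For a line bundle $L$, (\ref{eq:bochner}) likewise gives $H^0(N,\Omega^{\otimes p}\otimes L^{\ell})=\{0\}$ whenever $p\varepsilon>\ell\int_NK_L\,d\mu$. For ample $L$ this is condition (d) in Criterion 1.1 of \cite{CDP}, which is equivalent to rational connectedness. We shall not use this criterion.
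\end{remark}

\section{Rational connectedness and jet differentials}

We now complete the proof of Theorem \ref{thm:rc}. Embed $N$ in $\mathbb{P}^M$ as the common zero set of homogeneous polynomials of degree at most $D$, where $D\ge2$, and let $L=\mathcal{O}_N(1)$. All sheaves below are algebraic.

Recall (\cite{Ko}, Chapter V, Section 6) that a coherent sheaf $\cQ$ has a determinant line bundle, which is multiplicative in exact sequences. It equals $(\wedge^{\rk\cQ}\cQ)^{**}$ if $\cQ$ is torsion-free, and has a nonzero section if $\cQ$ is torsion. Put $\deg\cQ\doteqdot\int_NK_{\det\cQ}\,d\mu$. By Theorem \ref{thm:gau} this does not depend on the metric on $\det\cQ$. It is additive in exact sequences, and $\deg L>0$. We write $\tau\doteqdot\int_N\tr K\,d\mu$.

Let $\cQ$ be a coherent quotient, of rank $p$, of a Hermitian bundle $G$. At a general point let $S\subset G$ be the orthogonal complement of the kernel, and let $\tr_S$ denote the trace over a unitary basis of $S$. The quotient map gives a nonzero section of $\wedge^pG^*\otimes\det\cQ$, for which (\ref{eq:bochner}) is the familiar Chern-Weil inequality
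\begin{equation}\label{eq:cw}
\deg\cQ\ge\int_N\tr_SK_G\,d\mu .
\end{equation}
Equality holds if $\cQ=G$.

Fix an integer $d\ge1$ and put $r=Dd$. Let $J\to N$ be the bundle of $r$-jets at $t=0$ of holomorphic curves $f(t)$ in $N$. For a local function $u$ on $N$ and $1\le j\le r$, let $u_j(f)$ be the coefficient of $t^j$ in $u(f(t))$. The regular functions on $J$ form the sheaf of algebras $\cA=\bigoplus_{m\ge0}\cA_m$ of {\it jet differentials} \cite{GG}, graded by the weight under rescaling of $t$. If the differentials of regular functions $z^1,\dots,z^n$ form a local frame of $\Omega$, then $\cA$ is locally the polynomial algebra $\mathcal{O}_N[z^a_j]$, where $z^a_j$ has weight $j$.

The first lemma is a version of Kronecker's determinant test for the rationality of a power series. Its point is that the weights grow quadratically in $d$, while the twist by $L$ grows linearly.

\begin{lemma}\label{lm:pade}
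There are finitely many sections $P_\lambda\in H^0(N,\cA_{m_\lambda}\otimes L^{r+1})$, with $m_\lambda\ge d^2/2$, such that any jet at which they all vanish agrees modulo $t^{d+1}$ with a (possibly constant) morphism $\mathbb{P}^1\to N$.
\end{lemma}

\begin{proof}
Let $V=(\mathbb{C}[t]/t^{r+1})^{M+1}$, with its basis $\{t^ie_l\}$ ordered so that $i$ is nondecreasing. A jet $f$ has homogeneous coordinates $F=\sum F_{l,i}t^ie_l\in V$ with $F(0)\ne0$, unique up to a unit $u$ of $\mathbb{C}[t]/t^{r+1}$. Consider
$$
W=F\wedge tF\wedge\dots\wedge t^rF\in\wedge^{r+1}V .
$$
Replacing $F$ by $uF$ multiplies $W$ by $u(0)^{r+1}$. So the coordinates of $W$ are jet differentials with values in $L^{r+1}$. The coordinate along $t^{i_0}e_{l_0}\wedge\dots\wedge t^{i_r}e_{l_r}$ is $\det(F_{l_s,\,i_s-a})_{0\le s,a\le r}$, where $F_{l,i}=0$ for $i<0$. It has weight $\sum_s(i_s-s)$. Let the $P_\lambda$ be the coordinates of weight at least $d^2/2$, and suppose that they vanish at $f$.

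Choose a basis of the $(r+1)$-dimensional space $\mathbb{C}[t]F\subset V$ whose highest terms are distinct basis vectors of $V$, and let $i_0\le\dots\le i_r$ be its degrees in $t$. The coordinate of $W$ along these highest terms is nonzero, so $\sum_s(i_s-s)<d^2/2$. The first $s+1$ vectors of the basis remain independent modulo $t^{i_s+1}$, where $\mathbb{C}[t]F$ has dimension $i_s+1$. Hence $i_s\ge s$ for all $s$. If $i_0>d$ we would get $\sum_s(i_s-s)\ge\sum_{s\le d}(d+1-s)>d^2/2$. Therefore $i_0\le d$. That is, there are a polynomial vector $Q\neq0$ of degree at most $d$ and a polynomial $v$ with $Q\equiv vF \pmod{t^{r+1}}$.

For each defining equation $\Phi$ of $N$, the polynomial $\Phi(Q)$ is divisible by $t^{r+1}$ and has degree at most $Dd=r$, so it is zero. Thus $Q$ defines a morphism $\mathbb{P}^1\to N$. Both $Q$ and $v$ vanish at $0$ to the same order, which is at most $d$. Dividing by this power of $t$ shows that the morphism agrees with $f$ modulo $t^{r+1-d}$, and $r+1-d\ge d+1$.
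\end{proof}

For a graded sheaf $\cQ=\bigoplus_m\cQ_m$ with coherent pieces, define formal power series
$$
\rk_q\cQ\doteqdot\sum_m(\rk\cQ_m)\,q^m,\qquad \deg_q\cQ\doteqdot\sum_m(\deg\cQ_m)\,q^m .
$$
We write $\preceq$ for coefficientwise inequality, and put
$$
\rho\doteqdot\rk_q\cA=\prod_{j=1}^r(1-q^j)^{-n},\qquad \theta_j\doteqdot q^j+q^{2j}+\cdots=\frac{q^j}{1-q^j}.
$$
The second lemma measures the degree gained by removing one variable of each weight $j\le d$.

\begin{lemma}\label{lm:degree}
Let $y$ be a nonconstant regular function on a dense Zariski open set $U\subset N$. Let $\fb\subset\cA$ be a graded ideal, with coherent pieces, which contains $y_1,\dots,y_d$ over $U$. Then
$$
-\deg_q\cA=\Big(\tau\sum_{j=1}^r\theta_j\Big)\rho,\qquad
-\deg_q(\cA/\fb)\preceq\Big(\tau\sum_{j=1}^r\theta_j-\varepsilon\sum_{j=1}^d\theta_j\Big)\rk_q(\cA/\fb).
$$
\end{lemma}

\begin{proof}
Filter $\cA$ by the powers of $\fm=\bigoplus_{m>0}\cA_m$. This filtration is finite in each weight. By the chain rule $u_j\equiv\sum_a\frac{\partial u}{\partial z^a}z^a_j \pmod{\fm^2}$. So the associated graded algebra is $\cG=\operatorname{Sym}(\Omega^{\oplus r})$, where the $j$-th copy of $\Omega$ has weight $j$ and $u_j$ becomes $du$ in that copy. Likewise $\cA/\fb$ becomes a quotient $\cG/\fc$ with the same ranks and degrees. Over $U$, the ideal $\fc$ contains $dy$ in each of the first $d$ copies.

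The fiber $\cG_x$ is the space of polynomials on $(T'_xN)^{\oplus r}$. Give it the Gaussian $L^2$ product defined by $h$. Thus monomials $z^I$ in unitary coordinates are orthogonal, with $|z^I|^2=I!$, and the adjoint of multiplication by a coordinate is the corresponding partial derivative. This product is unitarily invariant, so $K_{\cG}$ is the derivation induced by $K_\Omega$.

Let $x\in U$ be very general, so that $dy\ne0$ and all the $(\cG/\fc)_m$ are locally free at $x$. Let $S=\bigoplus_m S_m$ be the orthogonal complement of the ideal defined by $\fc$ in $\cG_x$. Then $\sum_m(\dim S_m)q^m=\rk_q(\cA/\fb)$. Since $-K_\Omega\ge\varepsilon\operatorname{id}$, we can write
$$
-K_\Omega=\sum_{a=0}^n\kappa_a\langle\,\cdot\,,\xi^a\rangle\,\xi^a,\qquad \kappa_0=\varepsilon,\quad \xi^0=\frac{dy}{|dy|},\quad \kappa_a\ge0,\quad|\xi^a|=1,
$$
by diagonalizing what remains after the term $a=0$. Note that $\sum_a\kappa_a=\tr K$. Let $T_{aj}$ be multiplication by $\xi^a$ in the $j$-th copy. Then
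\begin{equation}\label{eq:KG}
-K_{\cG}=\sum_{a=0}^n\sum_{j=1}^r\kappa_a\,T_{aj}T_{aj}^* .
\end{equation}

Fix $T=T_{aj}$ and put $\nu_m=\tr_{S_m}TT^*$, with $S_m=0$ for $m<0$. We have $T^*T=TT^*+1$. Also $T^*S_m\subset S_{m-j}$, because $S^\perp$ is an ideal. If $\phi$ and $\chi$ run over unitary bases of $S_m$ and $S_{m-j}$, it follows that
$$
\nu_m=\sum_\phi|T^*\phi|^2=\sum_{\phi,\chi}|\langle\phi,T\chi\rangle|^2\le\sum_\chi|T\chi|^2=\nu_{m-j}+\dim S_{m-j}.
$$
By iteration, $\sum_m\nu_mq^m\preceq\theta_j\rk_q(\cA/\fb)$. If $a=0$ and $j\le d$, the image of $T$ lies in $S^\perp$, so in fact all $\nu_m$ vanish. Now (\ref{eq:KG}) gives
$$
-\sum_m\big(\tr_{S_m}K_{\cG}\big)q^m\preceq\Big(\tr K\sum_{j=1}^r\theta_j-\varepsilon\sum_{j=1}^d\theta_j\Big)\rk_q(\cA/\fb)
$$
almost everywhere. Integrating each coefficient and using (\ref{eq:cw}) proves the second formula. For $\cA$ itself, take $S=\cG_x$. Then no term is dropped, and both the recursion and (\ref{eq:cw}) are equalities. This proves the first formula.
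\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rc}]
Suppose that $N$ is not rationally connected. Then the base of the fibration in Theorem \ref{thm:mrc}(i) has positive dimension. Pulling back a function from it, we get a nonconstant regular function $y$ on a dense Zariski open set $U$ which is constant along every rational curve through a very general point.

By Lemma \ref{lm:pade}, over a very general point the functions $y_1,\dots,y_d$ vanish at all common zeros of the $P_\lambda$. The points of $U$ over which this fails form a constructible set, which therefore is not dense. Shrink $U$ to an affine open set avoiding them. The Nullstellensatz on the affine variety $J|_U$ gives an integer $B\ge1$ such that
\begin{equation}\label{eq:null}
y_1^B,\dots,y_d^B\ \text{ lie in the ideal generated by the } P_\lambda\text{ over }U .
\end{equation}
To clear poles, choose $e\geq 0$ and a nonzero $\sigma\in H^0(N,L^e)$ such that $Y_j=\sigma y_j$ extends to a section of $\cA_j\otimes L^e$ on $N$ for each $j\le d$. Shrink $U$ again so that $\sigma$ has no zero on it.

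List the formal monomials $P^aY^b=\prod_\lambda P_\lambda^{a_\lambda}\prod_jY_j^{b_j}$ with all $b_j<B$ as $Z_0=1,Z_1,Z_2,\dots$, in order of increasing $|a|$ and, for equal $|a|$, of increasing $|b|$. Each $Z_i$ is a section of some $\cA_{w_i}\otimes L^{\ell_i}$. Each weight occurs finitely often, and by Lemma \ref{lm:pade}
\begin{equation}\label{eq:twist}
\ell_i=(r+1)|a|+e|b|\le\delta w_i+C,\qquad \delta\doteqdot\frac{2(r+1)}{d^2},\quad C\doteqdot edB .
\end{equation}
Let $\fa_i\subset\cA$ be the ideal generated by $Z_i,Z_{i+1},\dots$, using local trivializations of $L$. The filtration $\cA=\fa_0\supset\fa_1\supset\cdots$ is finite in each weight. The module $\fa_i/\fa_{i+1}$ is generated by $Z_i$. Hence, if $\fb_i$ is its annihilator,
\begin{equation}\label{eq:pieces}
(\fa_i/\fa_{i+1})_m\cong(\cA/\fb_i)_{m-w_i}\otimes L^{-\ell_i}.
\end{equation}

We claim that $\fb_i$ contains $y_1,\dots,y_d$ over $U$. Write $Z_i=P^aY^b$. If $b_j<B-1$, then $Y_jZ_i$ occurs later in the list. If $b_j=B-1$, then $Y_jZ_i$ is a multiple of $y_j^BP^a$. By (\ref{eq:null}) it lies, over $U$, in the ideal generated by the monomials $P_\lambda P^a$, which also occur later. This proves the claim, so Lemma \ref{lm:degree} applies to every $\fb_i$.

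Put $\rho_i=q^{w_i}\rk_q(\cA/\fb_i)$. Adding the ranks in (\ref{eq:pieces}) gives $\sum_i\rho_i=\rho$. Adding the degrees and using Lemma \ref{lm:degree} gives
$$
\Big(\tau\sum_{j=1}^r\theta_j\Big)\rho=-\deg_q\cA\preceq\Big(\tau\sum_{j=1}^r\theta_j-\varepsilon\sum_{j=1}^d\theta_j\Big)\rho+(\deg L)\sum_i\ell_i\rho_i .
$$
Only indices with $w_i\le m$ contribute to the coefficient of $q^m$. So (\ref{eq:twist}) gives $\sum_i\ell_i\rho_i\preceq\delta q\rho'+C\rho$, where $q\rho'=n\rho\sum_{j=1}^rj\theta_j$. The terms containing $\tau$ cancel, and the remaining series converge for $0<q<1$. Evaluating there and dividing by $\rho$, we obtain
$$
\varepsilon\sum_{j=1}^d\theta_j\le\Big(\delta n\sum_{j=1}^rj\theta_j+C\Big)\deg L .
$$
Multiply by $1-q$ and let $q\to1$, with $d$ fixed. Since $(1-q)\theta_j\to1/j$, the constant $C$ disappears and
$$
\varepsilon\Big(1+\frac12+\dots+\frac1d\Big)\le\delta nr\deg L\le4nD^2\deg L .
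$$
The numbers $\varepsilon$, $D$ and $\deg L$ were fixed before $d$, and $d$ was arbitrary. This contradicts the divergence of the harmonic series. Hence $N$ is rationally connected.
\end{proof}

\end{document}
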